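# A sharp condition for inverting the infinite RSK map on stationary sequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Romik and Śniady proved that the infinite RSK map is an isomorphism between the shift on i.i.d. uniform variables and jeu de taquin. We determine how far independence can be replaced by a bound on recurrence. A stationary ergodic sequence is recovered from its recording tableau if, along some sequence of scales $N$ and uniformly over levels, it returns to within $1/N$ of its starting value only boundedly often in $N$ steps. This covers pairwise independent sequences, expanding maps $x\mapsto dx$ and every irrational rotation. The bound is optimal: with any function tending to infinity in place of a constant, the isomorphism can fail.

## 1. Introduction

### 1.1. Overview: RSK with dependent input

The infinite RSK map keeps the recording tableau of a sequence and discards the insertion tableau. Romik and Śniady [RS15, Theorems 1.4 and 1.5] showed that nothing is lost when the input is i.i.d. uniform. Their proof uses the Plancherel limit shape and representation theory to read the first term from the direction of the jeu de taquin path.

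Śniady [S14] extended the isomorphism to i.i.d. letters with atoms, and O'Connell [O03] had earlier treated finite alphabets through the Pitman transform. The ergodic-theoretic side is developed in [V19, VT21], the fluctuations of insertion in [MS23, MS24], and a geometric form of the inverse in [RS26]. The inversion theorems in these works concern independent letters.

RSK intertwines the shift with jeu de taquin for every input, so one may ask whether it is an isomorphism for every stationary ergodic sequence of distinct numbers. We show that it is not, and we find the amount of recurrence at which it begins to fail. The positive result needs no limit shape. This matters for rotations, whose shapes are governed by continued fractions [BS79, LP21].

### 1.2. Basic definitions

For a finite word $u$ of distinct reals, $P(u)$ and $Q(u)$ are its insertion and recording tableaux. For an infinite sequence, $\operatorname{RSK}(x_1,x_2,\dots)$ is the union of the tableaux $Q(x_1\cdots x_n)$.

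The *jeu de taquin path* of an infinite tableau $T$ starts at the corner and always steps to the smaller of the next entries in its row and column. Let $\mathbf q_n(T)$ be its last box with entry at most $n$. The map $J$ deletes the entry $1$, slides the entries back along the path and subtracts $1$ from all of them. The *content* of a box is its column index minus its row index.

An *input* is a stationary ergodic sequence $X=(X_t)_{t\in\mathbb Z}$ whose terms are uniform on $[0,1]$ and almost surely distinct. Other continuous marginals reduce to this one by a monotone change of variable. We write $\operatorname{RSK}(X)=\operatorname{RSK}(X_1,X_2,\dots)$.

The number of close returns is
$$R_N=\#\{1\le m\le N:\ |X_{-m}-X_0|\le 1/N\}.$$
For i.i.d. input its mean is about $2$. We say that $X$ has *bounded returns* if for every $\eta>0$ there are an integer $K\ge1$ and an infinite set $\mathcal N\subset\mathbb N$ such that
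$$\limsup_{N\in\mathcal N}\operatorname{Prob}(X_0\in I,\ R_N\ge K)\le\eta|I|\quad\text{for every interval }I\subset[0,1].\tag{1}$$
The set $\mathcal N$ may be arbitrarily sparse.

### 1.3. The main results

**Theorem 1.1 (Isomorphism).** *If an input $X$ has bounded returns, then $\operatorname{RSK}$ is an isomorphism between the one-sided shift with the law of $(X_1,X_2,\dots)$ and the map $J$ with the law of $\operatorname{RSK}(X)$.*

One formula inverts the map for all these inputs.

**Theorem 1.2 (The inverse map).** *Let $X$ have bounded returns, let $T=\operatorname{RSK}(X)$, and let $c_i(n)$ be the content of $\mathbf q_{n-i+1}(J^{i-1}T)$. Almost surely, whenever $X_j<X_i$, we have $c_j(n)>c_i(n)$ for all large $n$. Consequently*
$$X_i=\lim_{m\to\infty}\lim_{n\to\infty}\frac1m\,\#\{j\le m:\ c_j(n)>c_i(n)\}.$$

**Corollary 1.3.** *These conclusions hold for an input of any of the following kinds.*

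- (a) *The pairs $(X_0,X_m)$, $m\ge1$, have densities bounded by a common constant. This includes pairwise independent inputs.*
- (b) *The law of $X_0$ given the past is almost surely absolutely continuous.*
- (c) *$X_{t+1}=X_t+\alpha \bmod 1$, for any irrational $\alpha$.*
- (d) *$X_{t+1}=dX_t \bmod 1$, for any integer $d\ge2$.*

The constant $K$ in (1) cannot be allowed to grow, however slowly.

**Theorem 1.4 (Sharpness).** *Let $\omega(N)\to\infty$. There are inputs $X,X'$ with the same law, jointly stationary and ergodic, such that*
$$\liminf_{N\to\infty}\operatorname{Prob}(R_N\ge\omega(N))=0\qquad\text{and}\qquad\operatorname{RSK}(X)=\operatorname{RSK}(X')\ \text{ a.s.}$$
*The law of $(X_1,X_1')$ can be taken in any weak neighbourhood of any symmetric law on $[0,1]^2$ with uniform marginals. In particular we can have $\operatorname{Prob}(X_1\ne X_1')>0$, and then $\operatorname{RSK}$ is not an isomorphism for $X$.*

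Thus $X_1'$ may be nearly independent of $X_1$, or nearly equal to $1-X_1$.

### 1.4. Overview of the paper

Section 2 collects elementary facts and proves Corollary 1.3. Section 3 contains the key estimate, which is deterministic: the value separating the letters inserted on the two sides of a given column moves slowly. Section 4 deduces Theorems 1.1 and 1.2. Section 5 proves Theorem 1.4 and is independent of Sections 3 and 4.

## 2. Elementary properties

### 2.1. Standard facts

We use the following facts; see [Fu97], [G74] and [RS15, Section 2].

- **(F1)** (Greene's theorem.) The first $k$ rows of the shape have as many boxes as the largest union of $k$ increasing subsequences. The same holds for columns and decreasing subsequences.
- **(F2)** Reversing a word, or replacing each letter $x$ by $1-x$, transposes its shape.
- **(F3)** $P(uv)$ depends only on $P(u)$ and $P(v)$. For permutations, $Q(w)=P(w^{-1})$. Hence rearranging the letters from an interval of values among their own positions preserves $Q$ of the whole word if it preserves $Q$ of that subword.
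- **(F4)** Jeu de taquin turns $Q(x_1\cdots x_n)$ into $Q(x_2\cdots x_n)$. Hence $J\circ\operatorname{RSK}=\operatorname{RSK}\circ\,\text{shift}$, and $\mathbf q_n$ is the difference of the two shapes.
- **(F5)** Bumping routes move weakly left. The entries of $P(u)$ below a given value form the insertion tableau of the corresponding subword. Of two consecutively inserted letters, the second creates its box in a later column than the first exactly when it is the larger.

For an input, the longest monotone subsequence of $X_1,\dots,X_n$ has length $o(n)$ almost surely. Indeed, cut $[0,n]\times[0,1]$ into $m^2$ equal cells. Each holds $(1+o(1))n/m^2$ of the points $(t,X_t)$, and a monotone sequence meets at most $2m$ cells. In particular $\operatorname{RSK}(X)$ fills the quadrant.

### 2.2. Jumps of the insertion function

For $z$ not a letter of $u$, let $\operatorname{Ins}(u;z)$ be the box created by inserting $z$ into $P(u)$. This is a step function of $z$. Let $\operatorname{Jump}(u)$ be its set of discontinuities, all of which are letters of $u$. We say that $u$ *separates* $z$ and $z'$ if $\operatorname{Ins}(u;z)\ne\operatorname{Ins}(u;z')$.

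**Lemma 2.1.** *The content of $\operatorname{Ins}(u;z)$ is nondecreasing in $z$. The word $u$ separates $z$ and $z'$ if and only if $P(uzz')=P(uz'z)$. In that case $\operatorname{Ins}(uz;z')=\operatorname{Ins}(u;z')$.*

*Proof.* Follow the routes of $z<z'$ in $P(u)$. If they share a box, they coincide from then on. Otherwise the route of $z$ is strictly to the left in every row visited by both, and that of $z'$ ends in an earlier row. This proves monotonicity.

In the second case neither replacement in a row affects the place of the other. So the insertions commute and keep their routes. In the first case, (F5) shows that $uzz'$ and $uz'z$ have different shapes. ∎

**Corollary 2.2.**

- (a) $\operatorname{Jump}(u)\subset\operatorname{Jump}(vu)$.
- (b) *$\operatorname{Jump}(ux)$ contains all but at most two points of $\operatorname{Jump}(u)$.*
- (c) *If $u$ separates $z_1,\dots,z_m$ pairwise, then $\operatorname{Ins}(uz_1\cdots z_{i-1};z_i)=\operatorname{Ins}(u;z_i)$ for all $i$.*

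*Proof.* By (F3), the relation $P(uzz')=P(uz'z)$ survives a prefix, which gives (a). Inserting $x$ changes the insertion function only on the interval of constancy containing $x$. This gives (b) and, by induction, (c). ∎

### 2.3. Proof of Corollary 1.3

We check (1). In case (a), with density bound $A$, we have $\mathbb E[R_N;X_0\in I]\le2A|I|$, and Markov's inequality applies.

In case (d), a return at lag $m$ requires $X_{-m}$ to be within $1/N$ of $I$, and $(d^m-1)X_{-m}$ to be within $1/N$ of an integer. This has probability at most $\frac2N\big(|I|+\frac2N+\frac2{d^m-1}\big)$. So $\mathbb E[R_N;X_0\in I]\le2|I|+o(1)$.

In case (c), take $N=q-1$ with $q$ a continued fraction denominator of $\alpha$. Any $N$ consecutive terms are more than $1/(2q)$ apart, so $R_N\le9$.

In case (b), let $f_t$ be the density of $X_t$ given its past. By the ergodic theorem, $g_N=N^{-1}\sum_{t=1}^Nf_t$ satisfies $\mathbb E\|g_N-1\|_1\to0$. Let $G$ be the set of values within $1/N$ of at least $K$ of the terms $X_{-N},\dots,X_N$. Averaging over $t=1,\dots,N$ bounds the probability in (1) by
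$$\mathbb E\int_{I\cap G}g_N\le\mathbb E|I\cap G|+o(1)\le 4|I|/K+o(1).\qquad∎$$

## 3. Thresholds move slowly

In this section we fix distinct numbers $x_t\in(0,1)$, indexed by a set of positive integers. The point $(t,x_t)$ has *time* $t$ and *level* $x_t$. Let $S_t$ be the set of points up to time $t$, and $\lambda^{(t)}$ the shape of the corresponding word.

Fix $l\ge1$. A step $t\to t+1$ that adds a box is a *left step* if the box is in the first $l$ columns, and a *right step* otherwise. The *threshold* $\theta_t$ is the supremum of the $z\in(0,1)$ whose insertion would be a left step. Thresholds of this kind are studied for random tableaux in [MS24].

Call a set $B$ of times *$(N,K)$-exceptional* if every closed rectangle of duration $N$ and height $1/N$ contains at most $K$ points with times outside $B$. Consider a time-ordered sequence of points, of duration at most $D$, whose levels have total variation $V$. Cutting it greedily into pieces that fit in such rectangles shows that
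$$\text{at most } K(1+D/N+VN)\text{ of its points have times outside }B.\tag{2}$$

**Proposition 3.1.** *Suppose that $\lambda^{(n)}$ has $o(n)$ rows and columns. Suppose also that for every $\eta>0$ there is a $K$ such that, for infinitely many $N$, some $(N,K)$-exceptional set has upper density at most $\eta$. Then, uniformly in $l$,*
$$\sum_{t<n}|\theta_{t+1}-\theta_t|=o(n).$$

The threshold will be the corner of a grid of points, all of which together can travel only a vertical distance $O(n)$. A rapidly moving corner would force a fixed amount of travel at each of infinitely many scales of the grid.

### 3.1. The grid

We use the lattice property of Greene and Kleitman [GK76] and the orthogonal families of Frank [Fr80]; see also [BF01]. We prove what we need.

Let $k=k(t)$ be the length of column $l$ of $\lambda^{(t)}$. The right steps are those that add a box in the first $k$ rows. If $k=0$ then $\theta_t=1$, so assume $k\ge1$.

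For $A\subset S_t$ and $p\in S_t$, let $h_A(p)$ be the length of the longest increasing sequence in $A$ lying weakly southwest of $p$. The function $h_A$ determines $A$. Call $A$ *optimal* if it has maximal size subject to $h_A\le l$. These are the largest unions of $l$ decreasing sequences.

**Lemma 3.2.** *There is a unique optimal set $A_t$ with $h_{A_t}\le h_A$ for every optimal $A$.*

*Proof.* Let $A,A'$ be optimal and put $h_A^-=h_A-\mathbf 1_A$. Define
$$A^\wedge=\{\min(h_A,h_{A'})>\min(h^-_A,h^-_{A'})\},$$
and define $A^\vee$ in the same way with maxima. Then $\mathbf 1_{A^\wedge}+\mathbf 1_{A^\vee}=\mathbf 1_A+\mathbf 1_{A'}$.

We have $h_A(q)\le h_A^-(p)$ when $q$ is strictly southwest of $p$. So $\min(h_A,h_{A'})$ increases strictly along increasing sequences in $A^\wedge$, and $h_{A^\wedge}\le\min(h_A,h_{A'})$. Likewise $h_{A^\vee}\le l$. Both sets are therefore optimal. Now take for $A_t$ an optimal set minimizing $\sum_ph_A(p)$. ∎

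Symmetrically, let $g_C(p)$ be the length of the longest decreasing sequence in $C$ lying weakly northwest of $p$. Among the largest sets with $g_C\le k$, let $C_t$ be the one with least $g_C$. Define

- *antichain $j$* as $\{p\in A_t:h_{A_t}(p)=l+1-j\}$, a decreasing sequence;
- *chain $i$* as $\{p\in C_t:g_{C_t}(p)=k+1-i\}$, an increasing sequence.

By (F1), $|A_t|+|C_t|=|S_t|+kl$. A chain meets an antichain at most once. Hence $A_t\cup C_t=S_t$, and chain $i$ meets antichain $j$ in exactly one point $p_{ij}=p_{ij}(t)$. Its level $y_{ij}$ increases with $i$ and decreases with $j$.

**Lemma 3.3.**

- (a) *$\theta_t=y_{11}$, and $p_{11}$ is the last point of both chain $1$ and antichain $1$.*
- (b) *In a right step, $C_t$ gains the new point and is otherwise unchanged, $h_{A_{t+1}}\le h_{A_t}$, and each $p_{ij}$ moves weakly forward along chain $i$.*
- (c) *In a left step, $A_t$ gains the new point and is otherwise unchanged. If $k$ does not change, then $g_{C_{t+1}}\le g_{C_t}$ and each $p_{ij}$ moves weakly forward along antichain $j$.*

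*In particular $p_{11}$ either stays or moves to the new point. The threshold can rise only in right steps and fall only in left steps.*

*Proof.* (a) By (F1), inserting $z$ is a left step exactly when some optimal $A$ has no increasing sequence of length $l$ below $z$. By Lemma 3.2 it suffices to test $A_t$. So $\theta_t$ is the level of the last point of antichain $1$. Symmetrically, it is the level of the last point of chain $1$. Levels are distinct, so these points coincide.

(b) Let $p^*$ be the new point. The set $C_t\cup\{p^*\}$ is a largest union of $k$ increasing sequences at time $t+1$, and every such union contains $p^*$. Deleting $p^*$ does not change $g$ on $S_t$. Minimality at the two times therefore gives $C_{t+1}=C_t\cup\{p^*\}$, and old points stay on their chains.

The set $A_t$ remains optimal, so $h_{A_{t+1}}\le h_{A_t}$. If $p_{ij}(t+1)$ preceded $p_{ij}(t)$ on chain $i$, then at $p_{ij}(t+1)$ we would have $h_{A_t}<l+1-j=h_{A_{t+1}}$, which is impossible.

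Part (c) is symmetric. ∎

### 3.2. Proof of Proposition 3.1

Fix $\eta\in(0,1)$, a corresponding $K$, and an integer $m$. Choose scales $N_1,\dots,N_m\ge K/\eta$ as in the hypothesis, such that $L_s=\lceil\eta N_s/K\rceil$ satisfies $L_{s+1}\ge2L_s$. All $o(n)$ terms below are uniform in $l$.

The total rise and the total fall of $\theta$ over any time interval differ by at most $1$. If $l\le2L_m$, there are only $o(n)$ left steps and we are done. Likewise, only $o(n)$ right steps occur while $k\le2L_m$. We discard this initial period, so that $p_{ij}$ is defined for all $i,j\le2L_m$.

**Step 1: choosing a quiet scale.** The sum of the levels of the points of $A_t$ is at most $n$, and it increases in left steps. In a right step $A_t\setminus C_t=S_t\setminus C_t$ is unchanged, so the sum increases by the total rise of all the $y_{ij}$. Hence these rises add up to at most $n$.

Otherwise $y_{ij}$ can rise only in the $o(n)$ steps that change $k$. So for large $n$ the total variations $V_{ij}$ of $y_{ij}$ up to time $n$ satisfy
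$$\sum_{i,j\le2L_m}V_{ij}\le3n.$$
The index sets $\{L_s<\max(i,j)\le2L_s\}$ are disjoint, so one of them contributes at most $3n/m$. Write $N,L$ for its scale and $B$ for the exceptional set. By averaging, there are $i_0,j_0\in(L,2L]$ with
$$\sum_{j\le2L}V_{i_0j}+\sum_{i\le2L}V_{ij_0}+LV_{i_0j_0}\le\frac{9n}{mL}.\tag{3}$$

**Step 2: a single block.** Cut time into blocks of $N^2$ steps. The last block, and those in which $k$ changes, contribute $o(n)$. Consider any other block. Let $v_{ij}$ be the variation of $y_{ij}$ in it, let $y_-$ and $y_+$ be the extreme values of $y_{i_0j_0}$ in it, and let $b$ be the number of its times in $B$. We claim that
$$\text{total rise of }(\theta-y_+)^+\ \le\ b+6KLN+KN\sum_{j\le2L}v_{i_0j}.\tag{4}$$

Put $f(p)=(\operatorname{level}(p)-y_+)^+$ if the time of $p$ is in the block, and $f(p)=0$ otherwise. Set
$$Z_t=\{p\in S_t:\ g_{C_t}(p)\ge k+1-i_0\},\qquad M_t=\sum_{p\in A_t\cap Z_t}f(p).$$
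Initially $M_t=0$. A point of antichain $j$ belongs to $Z_t$ exactly when it is $p_{i_0j}$ or comes after it. If also $j\ge j_0$, its level is at most $y_+$, so $f$ vanishes there. By Lemma 3.3, a point that leaves $Z_t$ does not return during the block.

The set $A_t\cap Z_t$ consists of $Z_t\setminus C_t$ and the points $p_{ij}$ with $i\le i_0$. In a right step the first part is unchanged and no $f(p_{ij})$ decreases. Since $p_{11}$ can move only to the new point, $M_t$ increases by at least the rise of $(\theta-y_+)^+$.

In a left step $\theta$ does not rise. The sum $M_t$ decreases by at most $1$ for each point of the block that leaves $Z_t$ while on an antichain $j\le j_0$.

Let $\Gamma_j$ consist of the points of the block that leave $Z_t$ while on antichain $j$, together with those on antichain $j$ and in $Z_t$ at the end. These sets are disjoint, and the left side of (4) is at most $\sum_{j\le j_0}|\Gamma_j|$.

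The points leaving on antichain $j$ are those which $p_{i_0j}$ leaves behind as it slides down that antichain. The point $p_{i_0j}$ never moves back in time. So $\Gamma_j$ lies, in time order, on the path traced by $p_{i_0j}$ followed by one decreasing sequence. Its levels thus have variation at most $v_{i_0j}+1$. By (2), at most $K(3N+Nv_{i_0j})$ of its points have times outside $B$. Summing over $j\le j_0\le2L$ proves (4).

By symmetry, the total fall of $\min(\theta,y_-)$ obeys the same bound with $\sum_iv_{ij_0}$ in place of $\sum_jv_{i_0j}$. The truncation of $\theta$ to $[y_-,y_+]$ moves by at most $v_{i_0j_0}$ per step. Therefore the variation of $\theta$ in the block is at most
$$2+4b+24KLN+2KN\Big(\sum_{j\le 2L}v_{i_0j}+\sum_{i\le 2L}v_{ij_0}\Big)+N^2v_{i_0j_0}.$$

**Step 3: summation.** There are at most $n/N^2$ blocks, and $\eta N\le KL\le2\eta N$. With (3) we obtain, for an absolute constant $c$,
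$$\sum_{t<n}|\theta_{t+1}-\theta_t|\le c\Big(\eta+\frac{K^2}{\eta^2m}\Big)n+o(n).$$
Let $m\to\infty$ and then $\eta\to0$. ∎

## 4. Proof of Theorems 1.1 and 1.2

Let $X$ have bounded returns, and put $Y_t=X_{-t}$. Call $t$ *crowded*, for given $N$ and $K$, if at least $K$ of $Y_{t+1},\dots,Y_{t+N}$ are within $1/N$ of $Y_t$. The crowded times form an $(N,K)$-exceptional set, as one sees by considering the earliest uncrowded point in a rectangle. By (1) and the ergodic theorem, Proposition 3.1 applies almost surely to the terms of $Y_1,Y_2,\dots$ lying in any fixed interval, and to their reflections $1-Y_t$.

For an open interval $I$, let $w_I$ denote the subword of $w$ formed by its letters in $I$. Define
$$\mathcal J_t^I=\bigcup_{s\le t}\operatorname{Jump}\big((Y_s\cdots Y_t)_I\big).$$
By Corollary 2.2(a) the union increases as $s\to-\infty$. By Corollary 2.2(b), $\mathcal J^I_{t+1}$ contains all but at most two points of $\mathcal J_t^I$.

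So for each closed rational interval $H$, the event that $\mathcal J_t^I\cap H$ is infinite increases with $t$. By ergodicity it has probability $0$ or $1$. The set of accumulation points of $\mathcal J_t^I$ is therefore almost surely a deterministic closed set $E^I$, independent of $t$.

### 4.1. Every interval produces an accumulation point

**Proposition 4.1.** *$E^I\cap I\ne\varnothing$ for every nonempty interval $I=(a,b)\subset(0,1)$.*

*Proof.* Suppose not. Then $\mathcal J_t^I$ is almost surely finite in each compact subset of $I$. Let $\theta_t$ be the threshold for the terms of $Y_1,Y_2,\dots$ in $I$. It belongs to $\mathcal J_t^I$ unless it equals $1$. The following estimates hold almost surely, uniformly in $l$.

*First, $\theta_t$ lies in a given compact set $H\subset I$ for only $o(n)$ times $t\le n$.* Let $H'\subset I$ be a compact neighbourhood of $H$, and let $\eta>0$. Choose $m$ and then $\kappa\in(0,\operatorname{dist}(H,\mathbb R\setminus H'))$ so that the following hold with probability at least $1-\eta$:

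- $\mathcal J_s^I\cap H'\subset\{Y_{s-m+1},\dots,Y_s\}$ for $s=t$ and $s=t+m$;
- the terms $Y_{t-m+1},\dots,Y_{t+m}$ are pairwise at least $\kappa$ apart.

On this event, $\theta_t\in H$ implies $|\theta_{t+m}-\theta_t|\ge\kappa$. By Proposition 3.1 the latter happens $o(n)$ times. The ergodic theorem bounds the remaining times by $\eta n+o(n)$, and $\eta$ is arbitrary.

*Second, right steps are equally frequent at all levels.* Let $\chi_t$ be the indicator of $\theta_{t-1}<(a+b)/2$, and let $\rho=n^{-1}\sum_{t\le n}\chi_t$. By the first claim and Proposition 3.1, $\chi_t$ changes $o(n)$ times. For a fixed interval $I'\subset I$, the number of right steps with letter in $I'$ is
$$\sum_{t\le n}\chi_t\mathbf 1_{\{Y_t\in I'\}}+o(n)=\rho|I'|n+o(n).\tag{5}$$
The first expression follows from the first claim. For the equality, replace $\mathbf 1_{\{Y_t\in I'\}}$ by its average over $m$ consecutive times, at a cost $o(n)$. Then apply the ergodic theorem and let $m\to\infty$.

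*We now contradict (5) near an endpoint of $I$.* Take $K,\mathcal N$ from (1) with $\eta=1/20$. Fix a small $\beta>0$, and for $N\in\mathcal N$ put
$$n=\lceil\beta N^2\rceil,\qquad l=\big\lfloor\tfrac12\sqrt{|I|n}\big\rfloor,\qquad I_-=(a,a+\beta),\qquad I_+=(b-\beta,b).$$
By (2), a monotone sequence with levels in $I_-$ or in $I_+$ and times at most $n$ has at most $3K\beta N$ uncrowded points, for large $N$. We choose $\beta<|I|/2$ so small that this is at most $l/2$.

The shape of $(Y_1\cdots Y_n)_I$ has $|I|n+o(n)$ boxes, of which at most $|I|n/4$ lie in the $l\times l$ square. So at least $\frac38|I|n-o(n)$ boxes lie beyond column $l$, or that many lie beyond row $l$.

In the first case $\rho\ge\frac38-o(1)$. By (5), at least $\frac38\beta n-o(n)$ letters in $I_-$ make right steps. By (F5), each of them also creates a box beyond column $l$ in the shape $\mu$ of $(Y_1\cdots Y_n)_{I_-}$.

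Suppose that $\mu$ has $r$ rows longer than $l$, containing $F$ boxes in all. Then $F\ge rl$ and $F\ge\frac38\beta n-o(n)$. By (F1), some $r$ increasing sequences cover $F$ letters, of which at most $rl/2\le F/2$ are uncrowded. So at least $\frac3{16}\beta n-o(n)$ letters in $I_-$ are crowded.

In the second case the same argument applies to $1-Y$, by (F2), and gives this many crowded letters in $I_+$. Fatou's lemma now yields
$$\liminf_{N\in\mathcal N}\operatorname{Prob}(X_0\in I_-\cup I_+,\ R_N\ge K)\ge\tfrac3{16}\beta,$$
whereas (1) gives the upper bound $\beta/10$. ∎

### 4.2. The jumps are dense

**Proposition 4.2.** *$E^{(0,1)}=[0,1]$.*

*Proof.* Otherwise let $I$ be a component of $(0,1)\setminus E^{(0,1)}$. Fix $w=Y_s\cdots Y_0$. Each endpoint of $I$ other than $0$ and $1$ belongs to $E^{(0,1)}$, and almost surely lies in an open interval containing no letter of $w$. Choose $u=Y_r\cdots Y_{s-1}$ so long that $\operatorname{Jump}(u)$ has more than $2|w|$ points in each of these intervals.

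By Corollary 2.2(b), a jump remains in each interval after any of the letters of $w$ are inserted, in any order. So at every stage the letters of $w$ in $I$ are separated from those outside $I$. By Lemma 2.1, adjacent letters of these two kinds may be interchanged. Hence $P(uw)=P(uw'w_I)$, where $w'$ consists of the letters outside $I$.

Corollary 2.2(a) gives $\operatorname{Jump}(w_I)\subset\operatorname{Jump}(uw)$. Thus $\mathcal J_0^I\subset\mathcal J_0^{(0,1)}$, and so $E^I\cap I=\varnothing$. This contradicts Proposition 4.1. ∎

*Proof of Theorems 1.1 and 1.2.* Fix $m$. By Proposition 4.2, almost surely the word $u=X_nX_{n-1}\cdots X_{m+1}$ separates $X_1,\dots,X_m$ pairwise for all large $n$. By (F4), (F2) and Corollary 2.2(c), for $i\le m$ the box $\mathbf q_{n-i+1}(J^{i-1}T)$ is the transpose of
$$\operatorname{Ins}(X_n\cdots X_{i+1};X_i)=\operatorname{Ins}(u;X_i).$$
By Lemma 2.1, the contents $c_1(n),\dots,c_m(n)$ are therefore in the order opposite to that of $X_1,\dots,X_m$.

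The formula in Theorem 1.2 follows because the empirical distribution function of $X_1,\dots,X_m$ converges uniformly to the identity. This formula is a measurable inverse of $\operatorname{RSK}$, which is a factor map by (F4). ∎

## 5. Two inputs with the same tableau

We build periodic pairs of words with equal recording tableaux, show that the closure of their laws is convex, and apply Baire's theorem. The elementary moves are closely related to the Lascoux–Schützenberger action on words [LS81] and to the discrete Pitman transform [O03].

### 5.1. Crossings

Consider a finite ordered alphabet in which each letter has a sign. We rank the entries of a word first by their letters. Copies of a $+$ letter are ranked increasingly from left to right, and copies of a $-$ letter decreasingly. This defines $Q$ of the word.

Let $a<b$ be adjacent letters. There are two kinds of *crossing*.

- **(G)** Allowed if $a$ is $-$. Take the copies of $b$ in increasing order of rank, and exchange each with the nearest $a$ on its left.
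- **(H)** Allowed if $b$ is $+$. Take the copies of $a$ in decreasing order of rank, and exchange each with the nearest $b$ on its left.

Afterwards $a$ and $b$ change places in the alphabet. The crossing is *possible* if the required copy on the left always exists.

**Lemma 5.1.**

- (a) *A possible crossing preserves $Q$.*
- (b) *A crossing possible on $W_1$ and on $W_2$ is possible on $W_1W_2$, and acts on the two factors separately.*
- (c) *Let $a$ be $-$ and $b$ be $+$, with both occurring. Then (G) is possible exactly when the subword of $a$'s and $b$'s begins with $a$, and (H) exactly when it begins with $b$. Either crossing rotates this subword one place to the left.*

*Proof.* Parts (b) and (c) follow directly from the definition. For (a), by symmetry consider (H). Rank the copies of $a$ already moved above the $b$'s, and the others below. In one exchange, the moving copy and the $m$ copies of $b$ have consecutive ranks. Their pattern changes from
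$$2,\dots,i+1,\ 1,\ i+2,\dots,m+1\qquad\text{to}\qquad1,\dots,i-1,\ m+1,\ i,\dots,m.$$
Both recording tableaux have two rows, the second being $\{i+1\}$. So (F3) applies.

It remains to see that the moved copies keep their left-to-right order, so that their ranks still agree with the sign of $a$. If $a$ is $+$, they are taken from right to left, and each lands to the left of the previous one. If $a$ is $-$, they are taken from left to right, and each lands at or beyond the place vacated by the previous one. ∎

### 5.2. Schemes

Take a signed alphabet $a_1<\dots<a_d$, a word $W$ containing every letter, and an integer $g\in[0,d]$ such that $a_r$ is $+$ for $r>g$. Call $a_1,\dots,a_g$ *guests* and the other letters *hosts*.

Given an injective map $y$ from the alphabet to $(0,1)$, we *sort* in stages $r=1,\dots,d$. In stage $r$, the letter $a_r$ moves down past those of $a_1,\dots,a_{r-1}$ that have larger $y$. It uses (G) if it is a guest and (H) if it is a host.

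These data, with two maps $y,y'$, form a *scheme* if all crossings in both sortings are allowed and possible. Let $U,U'$ be the two outputs. The *law* of the scheme is that of the periodic pair $(y(\cdots UU\cdots),\,y'(\cdots U'U'\cdots))$ with a common uniform shift.

Let $\mathcal D$ be the weak closure of these laws on $([0,1]^2)^{\mathbb Z}$. It is compact, consists of stationary laws, and is invariant under exchanging the two sequences.

By Lemma 5.1, $Q(U^n)=Q(U'^n)$ for all $n$. By (F4), corresponding factors of these words also have equal recording tableaux. Consider the event that $x_1,\dots,x_n$ are distinct, $x_1',\dots,x_n'$ are distinct, and $Q(x_1\cdots x_n)\ne Q(x'_1\cdots x'_n)$. It is open and null for every scheme. Hence
$$\text{this event is null under every law in }\mathcal D.\tag{6}$$

Two operations modify a scheme while hardly changing its law.

**Lemma 5.2 (Switching).** *Let $b=a_r$ be the last guest or the first host. Suppose that $b$ is $+$ and passes only $-$ letters in both sortings. Let $l$ be the number of $-$ letters. For every $M\ge1$ there is a scheme with the same alphabet and maps $y,y'$, in which the role of $b$ is reversed. Its outputs are $U^M$ and $U'^M$ with $2^{d-r}l$ extra entries attached at each end.*

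*Proof.* For a word $V$ in $a_1,\dots,a_r$, form $\widehat V$ by putting $a_{r+1}$ before every entry, then $a_{r+2}$ before every entry of the result, and so on. Stages $r+1,\dots,d$ are possible on any such word. Indeed, in each of them every entry is exchanged at most once, with the host copy that was placed before it.

Let $V$ list the $-$ letters once each, in increasing order. The new word is
$$\widehat V\,W^M\,\widehat{b^l}\quad\text{if $b$ was a host},\qquad\quad\widehat{b^l}\,W^M\,\widehat V\quad\text{if $b$ was a guest}.$$
The stages before $r$ act separately on the three pieces. They keep $V$ increasing in the current order, say $V=c_1\cdots c_l$.

In stage $r$, the letter $b$ passes $c_l,c_{l-1},\dots$. We claim that after $i$ crossings the middle piece is as in the old sorting, and that the end pieces $V$ and $b^l$ have become
$$c_1\cdots c_{l-i}b^i\qquad\text{and}\qquad b^{l-i}c_{l-i+1}\cdots c_l.$$
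For the next crossing put $c=c_{l-i}$. The subword of $c$'s and $b$'s is
$$(cb^i)\,B\,(b^{l-i})\quad\text{in the first case},\qquad(b^{l-i})\,B\,(cb^i)\quad\text{in the second},$$
where $B$ comes from the middle piece. Since the old crossing was possible, $B$ begins with $b$ in the first case and with $c$ in the second. By Lemma 5.1(c) the new crossing is possible. Its rotation acts on $B$ exactly as the old one did, and it advances the end pieces as claimed.

The remaining stages again act separately on the three pieces. ∎

**Lemma 5.3 (Splitting).** *Replace the copies of the last guest $a=a_g$ by distinct new guests, ordered as the copies are ranked, and all given the same arbitrary sign. Let $y$ and $y'$ increase along the new letters, with values in intervals just above $y(a)$ and $y'(a)$ that contain no other value. The result is a scheme, and its outputs are the old ones with the same replacement.*

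*Proof.* The new letters do not pass one another. Their stages perform the same exchanges as the old stage $g$, but copy by copy rather than crossing by crossing. This only reorders exchanges involving different copies of $a$ and different crossed letters, and such exchanges commute. A later host passes all the new letters or none. It passes them in decreasing order, as (H) prescribed before. ∎

### 5.3. Approximation and convexity

**Proposition 5.4.** *Let $\mathcal U$ be an open set of laws that meets $\mathcal D$.*

- (a) *$\mathcal U$ contains the law of a scheme with $g=0$.*
- (b) *For every $\eta>0$ there is $c>0$ with the following property. For all large $N$, $\mathcal U$ contains the law of a scheme having only $-$ letters, under which, in each of the two sequences, the terms with indices $-N,\dots,0$ are pairwise at least $c/N$ apart with probability at least $1-\eta$.*

*Proof.* (a) Start with any scheme whose law is in $\mathcal U$. If $g>0$, split $a_g$ into $+$ letters. Being guests, they pass only $-$ letters, so we may switch them into hosts one at a time, starting from the last. This lowers the original $g$ by one. Using short intervals and large $M$, we stay in $\mathcal U$. Repeat until $g=0$.

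(b) Start with a scheme from (a), with $k$ letters. For large $N$, replace its word by a power of length in $(N,2N]$. Perform $k$ rounds. In each round, switch the first host into a guest, using one fixed $M\ge2^k$, and then split it into $-$ letters. The switch is permitted because all earlier letters are $-$.

A round applied to a word of length $L$ produces $M$ copies of it and at most $2^kL$ extra entries, since $l\le L$. So the final length is at most $L^*=2N(2M)^k$. In the splittings, give the new letters the values $y(a)+j\kappa/L^*$ and $y'(a)+j\kappa/L^*$, $j=1,2,\dots$, with $\kappa$ small and fixed. Distinct final letters then have values at least $c/N$ apart, where $c=\kappa/(2(2M)^k)$.

The proportion of windows of $N+1$ consecutive positions that meet an extra entry is at most $k(2^k+2)/M$. Any other window has distinct letters. Indeed, each final letter occurs once in each copy of the output of the round that created it, and this output is longer than $N$.

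Outside the extra entries, the final outputs consist of copies of the initial ones, with values moved by at most $\kappa$. So for $M$ large and $\kappa$ small, both independent of $N$, all the requirements hold for large $N$. ∎

**Proposition 5.5.** *$\mathcal D$ is convex.*

*Proof.* Since $\mathcal D$ is closed, it suffices to consider midpoints. By Proposition 5.4, we may take one scheme with hosts $b_1<\dots<b_k$ only and word $W_1$, and another with $l$ letters, all $-$ guests, and word $W_2$. Perturb the values so that the two schemes share none.

Unite the alphabets, with the guests below the hosts. Put $n_r=l+n_1+\dots+n_{r-1}$, and take the word
$$W_1^{M_1}\cdot\big(b_k^{n_k}\cdots b_1^{n_1}W_2^{M_2}\big),\qquad M_1|W_1|=M_2|W_2|.$$
On the first factor, both sortings proceed as in the first scheme. On the second factor, the guest stages proceed as in the second scheme.

At the start of the stage of $b_r$, its $n_r$ copies in the second factor precede all entries there with earlier letters. Passing a $-$ letter uses up at most one of these leading copies, by Lemma 5.1(c). Passing $b_s$ uses up at most $n_s$ of them. So every crossing is possible, and it changes at most $2n_r$ entries of this factor.

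We have obtained a scheme. Its outputs differ from the concatenated old outputs in a number of places bounded independently of $M_1,M_2$. As these tend to infinity, its law converges to the midpoint. ∎

### 5.4. Proof of Theorem 1.4

We may assume $\omega\ge1$. Put $A_N=\omega(N)^{1/3}$. For a law $\nu$, let $\nu^*$ be its image under exchange of the two sequences. The set $\mathcal D_s=\{\mu\in\mathcal D:\mu^*=\mu\}$ is compact and metrizable.

One-letter schemes give all pairs of constant sequences with values in $(0,1)$. By convexity and closedness, $\mathcal D_s$ therefore contains a law under which $(X_1,X_1')$ has any prescribed symmetric distribution $\pi$.

For $r\ge1$, and $f$ in a countable dense set of continuous functions, consider the following conditions on $\mu\in\mathcal D_s$.

1. For some $n$, the average of $f$ over $n$ consecutive shifts has variance less than $1/r$.
2. For some $N\ge r$, with probability greater than $1-1/r$, the terms $X_{-N},\dots,X_0$ are pairwise more than $1/(NA_N)$ apart.

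Both conditions are open. They are also dense. Given $\mu\in\mathcal D_s$, take a scheme law $\nu$ near $\mu$ from Proposition 5.4(b), with $\eta<1/r$ and with $N\ge r$ so large that $1/A_N<c$. Then $(\nu+\nu^*)/2$ belongs to $\mathcal D_s$, is near $\mu$, and satisfies condition 2. Under this law the variance in condition 1 tends to $\frac14(\int f\,d\nu-\int f\,d\nu^*)^2$, which is small because $\mu^*=\mu$.

By Baire's theorem, some $\mu\in\mathcal D_s$ satisfies all these conditions and has $(X_1,X_1')$ distributed as close to $\pi$ as we wish. Condition 1 makes $\mu$ ergodic. Condition 2 and symmetry make the terms of each sequence almost surely distinct. By (6), the two recording tableaux agree.

By recurrence, the distribution function $F$ of $X_0$ is continuous. Apply $F$ to every term of both sequences. This almost surely preserves their order and turns them into inputs with the same law. When $\pi$ has uniform marginals, $F$ is uniformly close to the identity, so the law of $(X_1,X_1')$ remains close to $\pi$.

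It remains to bound the returns after this change. Take $N$ from condition 2, with $r$ large, and put $\delta=A_N/N$. By the choice of $A_N$ we may assume $\delta\le1$, since $\omega$ can be replaced by $\min(\omega,N)$ at the outset.

In any interval of length $\delta$, the points $x$ with $F(x+\delta)-F(x)\le1/N$ carry mass at most $1/N$. The same holds for $F(x)-F(x-\delta)$. Cover $[0,1]$ by at most $2/\delta$ such intervals. Then, outside an event of probability $4/A_N$, the inequality $|F(X_{-m})-F(X_0)|\le1/N$ forces $|X_{-m}-X_0|\le\delta$ for every $m$.

Together with condition 2, this shows that the new sequence has $R_N\le2A_N^2+1<\omega(N)$, except with probability at most $1/r+4/A_N$. Letting $r\to\infty$ gives the required lower limit.

Finally, suppose that $X_1=\psi(\operatorname{RSK}(X))$ almost surely for some measurable $\psi$. Equality of laws gives $X_1'=\psi(\operatorname{RSK}(X'))=X_1$ almost surely. This is false when the law of $(X_1,X_1')$ is close enough to Lebesgue measure on the square. ∎

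## 6. Additional directions

Theorem 1.4 shows that the bound in (1) is optimal. It does not say that (1) is necessary for an individual input.

The uniformity over intervals in (1) was used only at the end of the proof of Proposition 4.1. We do not know whether tightness of $R_N$ along a subsequence suffices on its own. We also do not know whether RSK can lose entropy when it fails to be an isomorphism.

## References

- [BF01] T. Britz and S. Fomin, Finite posets and Ferrers shapes, *Adv. Math.* 158 (2001).
- [BS79] D. W. Boyd and J. M. Steele, Monotone subsequences in the sequence of fractional parts of multiples of an irrational, *J. Reine Angew. Math.* 306 (1979).
- [Fr80] A. Frank, On chain and antichain families of a partially ordered set, *J. Combin. Theory Ser. B* 29 (1980).
- [Fu97] W. Fulton, *Young Tableaux*, Cambridge University Press, 1997.
- [G74] C. Greene, An extension of Schensted's theorem, *Adv. Math.* 14 (1974).
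- [GK76] C. Greene and D. J. Kleitman, The structure of Sperner $k$-families, *J. Combin. Theory Ser. A* 20 (1976).
- [LP21] K. Liechty and T. K. Petersen, Monotone subsets in lattices and the Schensted shape of a Sós permutation, arXiv:2107.11515.
- [LS81] A. Lascoux and M.-P. Schützenberger, Le monoïde plaxique, *Quad. Ricerca Sci.* 109 (1981).
- [MS23] M. Marciniak and P. Śniady, Fluctuations of Schensted row insertion, arXiv:2302.03762.
- [MS24] M. Marciniak and P. Śniady, Cumulants of threshold for Schensted row insertion into random tableaux, arXiv:2407.06213.
- [O03] N. O'Connell, A path-transformation for random walks and the Robinson–Schensted correspondence, *Trans. Amer. Math. Soc.* 355 (2003).
- [RS15] D. Romik and P. Śniady, Jeu de taquin dynamics on infinite Young tableaux and second class particles, *Ann. Probab.* 43 (2015), 682–737.
- [RS26] D. Romik and P. Śniady, Jeu de taquin forests and the inverse infinite RSK correspondence, arXiv:2607.24018.
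- [S14] P. Śniady, Robinson–Schensted–Knuth algorithm, jeu de taquin, and Kerov–Vershik measures on infinite tableaux, *SIAM J. Discrete Math.* 28 (2014).
- [V19] A. Vershik, The problem of combinatorial encoding of a continuous dynamics and the notion of transfer of paths in graphs, arXiv:1911.00509.
- [VT21] A. Vershik and N. Tsilevich, Ergodicity and totality of partitions associated with the RSK correspondence, arXiv:2101.06080.
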